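\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

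\title[Categorical entropy of algebraic surfaces]{A Fibrewise Approach to the Categorical Entropy of Algebraic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth complex projective surfaces on which the Gromov-Yomdin equality conjectured by Kikuta and Takahashi holds for every derived autoequivalence. They are the surfaces which are neither K3 nor Enriques and contain no $(-2)$-curve. We also determine the surfaces which carry an autoequivalence of positive entropy. The proof rests on a formula, valid in all dimensions, which computes entropy on the fibres of a morphism. As a further application we prove the equality for all smooth families of abelian varieties over a canonically polarized base.
\end{abstract}

\maketitle

\section*{Introduction}

By the theorems of Gromov and Yomdin, the topological entropy of an automorphism of a smooth complex projective variety $X$ is the logarithm of its spectral radius on $H^*(X,\C)$. Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} attached an entropy to each autoequivalence of the derived category of $X$, and Kikuta and Takahashi \cite{KT} conjectured that it obeys the same formula. This is true for curves \cite{Kik} but not in general \cite{Fan1}. So one would like to know for which varieties it holds, and also which varieties admit positive entropy at all (see \cite{Mat} and the introduction of \cite{Yd2}).

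We shall answer both questions in dimension two. \emph{The conjecture holds on a surface $S$ if and only if $S$ is not a K3 surface, is not an Enriques surface and contains no $(-2)$-curve} (Theorem~\ref{t:main}). Positive entropy occurs exactly when $K_S\equiv0$, or $S$ has a $(-2)$-curve, a relatively minimal elliptic fibration or an automorphism of positive entropy (Theorem~\ref{t:positive}). The case which cannot be extracted from earlier work is that of elliptic surfaces with $K_S\not\equiv0$ and irreducible fibres. These have many relative Fourier-Mukai transforms, they may be simply connected and their fibres may be singular or multiple.

The main tool is a formula for the entropy of an autoequivalence which commutes with twisting by a globally generated line bundle (Theorem~\ref{t:fibre}). We push the iterates of a generator forward to projective space and study the loci where the cohomology of the fibres jumps. It turns out that the size of the largest jump determines the entropy. When $K_X$ or $-K_X$ is semiample this applies to every autoequivalence, and no description of the group of autoequivalences is needed.

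Sections one and two fix notation and compare entropy with spectral radii. The fibrewise formula is proved in section three. Sections four, five and six treat in turn the three classes of surfaces in Uehara's trichotomy \cite{Ue}, and the classification is assembled in section seven. In section eight we apply the formula in higher dimensions. The appendix has a table of the results for surfaces.

Much of the classification is due to other authors. The counterexamples were found by Ouchi \cite{Ou} for K3 surfaces, by Yoshida \cite{Yd1} for Enriques surfaces and by Mattei \cite{Mat} for surfaces with a $(-2)$-curve. The equality was proved by Yoshioka \cite{Yo} for abelian surfaces and by Yoshida \cite{Yd1} for bielliptic surfaces, and standard autoequivalences were studied in \cite{KT}. In higher dimensions it is known when $\pm K_X$ is ample \cite{KT}. It has recently been proved for all abelian varieties by Fan \cite{Fan2} and by Yoshida \cite{Yd3}, and the latter paper covers all varieties with finite Albanese morphism. Theorem~\ref{t:abfib} adds non-isotrivial families of abelian varieties, whose Albanese morphisms are never finite. Theorem~\ref{t:fibre} may be compared with Bowen's inequality for fibred maps \cite{Bow} and with the product formula of Dinh and Nguy\^en \cite{DN}.

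\section{Complexity and entropy}

Let $X$ be a smooth complex projective variety of dimension $d$ and let $D(X)$ be its bounded derived category of coherent sheaves. All functors are derived unless we say otherwise. We refer to \cite{Huy} for the basic theory. In particular, every autoequivalence has a Fourier-Mukai kernel and commutes with $-\otimes\omega_X$.

Write $\hom^*(A,E)=\sum_i\dim\Hom(A,E[i])$. We say that $E$ is \emph{built from} $A_1,\dots,A_k$ if it is a direct summand of an iterated extension of shifts of $A_1,\dots,A_k$, each used once. Let $\delta(A,E)$ be the least $k$ such that $E$ is built from $k$ copies of $A$. Exact functors do not increase $\delta$, and we have
\begin{equation}\label{e:delta}
\begin{gathered}
\delta(A,E)\leq\delta(A,B)\,\delta(B,E),\\
\hom^*(B,E)\leq\delta(A,E)\hom^*(B,A),\qquad
\hom^*(E,B)\leq\delta(A,E)\hom^*(A,B).
\end{gathered}
\end{equation}
We call $A$ a \emph{generator} if $\delta(A,E)$ is finite for all $E$.

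\begin{notation}
Fix a very ample line bundle $H$. The sum of any $d+1$ consecutive powers of $H$ is a generator \cite[Thm 4]{Or2}. Put
\[G=\bigoplus_{|j|\leq d}H^j.\]
Then $G\cong G^\vee$, $G$ generates $D(X)$ and $G\boxtimes G$ generates $D(X\times X)$. The letter $c$ stands for a positive constant, which may change from line to line.
\end{notation}

\begin{definition}[\cite{DHKK}]
The \emph{entropy} of an exact endofunctor $\Phi$ of a triangulated category with a generator $A$ is $h(\Phi)=\lim\frac1n\log\delta(A,\Phi^nA)$.
\end{definition}

This does not depend on $A$, and $h(\Phi^k)=kh(\Phi)$ for $k>0$. For an autoequivalence of $D(X)$ and any generator $G'$ we have (see \cite[\S2]{DHKK} and \cite[\S3]{KT})
\begin{equation}\label{e:hom}
h(\Phi)=\lim_{n\to\infty}\frac1n\log\hom^*(G,\Phi^nG').
\end{equation}

\section{The spectral radii $\rho_N$ and $\rho_H$}

Let $\cN(X)$ be the numerical Grothendieck group, and fix a norm on $\cN(X)\otimes\mathbb R$. An autoequivalence $\Phi$ acts on $\cN(X)$. It also acts on $H^*(X,\Q)$ by the correspondence $\Phi^H$ given by the Mukai vector of its kernel. Denote the two spectral radii by $\rho_N(\Phi)$ and $\rho_H(\Phi)$. As $\cN(X)_\Q$ is a quotient of the span of the Mukai vectors, we have $1\leq\rho_N\leq\rho_H$. The conjecture appears in the literature with either radius, and we shall deal with both.

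The first part of the following is from \cite{KST}. For the second, compare \cite{FFO}.

\begin{prop}\label{p:lower}
Let $\Phi$ be an autoequivalence of $D(X)$.
\begin{enumerate}
\item $\log\rho_N(\Phi)\leq h(\Phi)$.
\item If $X$ is a surface or an abelian variety then $\log\rho_H(\Phi)\leq h(\Phi)$.
\end{enumerate}
\end{prop}
\begin{proof}
For fixed $A$ and $B$, \eqref{e:delta} gives $|\chi(A,\Phi^nB)|\leq c\hom^*(G,\Phi^nG)$. Since $\chi$ is non-degenerate on $\cN(X)$, this proves (1).

Let $\cP_n$ be the kernel of $\Phi^n$. For fixed $U\in D(X\times X)$ we have
\[|\chi(U,\cP_n)|\leq c\hom^*(G\boxtimes G,\cP_n)=c\hom^*(G,\Phi^nG).\]
Numerical and homological equivalence agree on complex fourfolds and on complex abelian varieties \cite{Lie}. So finitely many of the functionals $\chi(U,-)$ give coordinates on the algebraic part of $H^*(X\times X,\Q)$. Hence $\|(\Phi^H)^n\|\leq c\hom^*(G,\Phi^nG)$, which proves (2).
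\end{proof}

For upper bounds we need objects whose cohomology can be read off from their numerical class.

\begin{definition}
An object $E$ of $D(X)$ is \emph{tame} if, for all but at most $d$ integers $k$, the group $H^i(X,E\otimes H^k)$ is non-zero for at most one $i$.
\end{definition}

The device of twisting to avoid the bad values of $k$ was used for abelian surfaces in \cite{Yo}.

\begin{lemma}\label{l:tame}
There is a constant $c$ such that $\hom^*(G,E)\leq c\,\|[E]\|$ for all tame $E$.
\end{lemma}
\begin{proof}
Divide $\{1,\dots,(d+1)^2\}$ into $d+1$ blocks of $d+1$ consecutive integers. Some block $I$ contains no exceptional $k$. Then $G_I=\bigoplus_{k\in I}H^{-k}$ is a generator and
\[\hom^*(G,E)\leq\delta(G_I,G)\hom^*(G_I,E)=\delta(G_I,G)\sum_{k\in I}|\chi(E\otimes H^k)|.\]
There are only $d+1$ possibilities for $I$.
\end{proof}

\begin{lemma}\label{l:abelian}
Let $\Theta$ be an autoequivalence of the derived category of an abelian variety and let $M$ be a line bundle. Then $\Theta(M)$ is tame with respect to any ample line bundle $H$.
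\end{lemma}
\begin{proof}
On an abelian variety of dimension $d$, an object $E$ with $\Ext^{<0}(E,E)=0$, $\Hom(E,E)=\C$ and $\dim\Ext^1(E,E)\leq d$ is a shift of a simple semihomogeneous bundle $V$ on a translate $B$ of an abelian subvariety (\cite{dJO}; see also \cite{Or1}). This applies to $\Theta(M)$.

By \cite{Muk1}, the pullback of $V$ under a suitable isogeny is a sum of copies of one line bundle. So, by Mumford's index theorem \cite[\S16]{Mum}, $V\otimes H^k$ has cohomology in a single degree whenever $\chi(V\otimes H^k)\neq0$. This Euler characteristic is a non-zero polynomial in $k$ of degree $\dim B\leq d$.
\end{proof}

\section{Entropy and Jumping Loci}

Throughout this section $p:X\to\PP^N$ is any morphism and $L=p^*\OO(1)$. We do not assume that $p$ is flat over its image. For $t\in p(X)$, let $D_t\subset D(X)$ be the subcategory of objects supported on $p^{-1}(t)$, and put
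\[G_t=G\otimes p^*\OO_t\in D_t.\]
Finally, let $c_0=\delta(G\boxtimes G,\OO_{\Delta_X})$, where $\Delta_X$ is the diagonal.

We first recover an object from its direct image in a bounded number of steps.

\begin{lemma}\label{l:rebuild}
Every $E\in D(X)$ is built from $c_0$ copies of $G\otimes p^*p_*(G\otimes E)$.
\end{lemma}
\begin{proof}
Let $\Delta$ denote the diagonal of $\PP^N$ and also its embedding. The kernel of $p^*p_*$ is $K=(p\times p)^*\OO_\Delta$. The composite
\[\OO_{\PP^N}=\Delta^*\OO_{\PP^N\times\PP^N}\longrightarrow\Delta^*\OO_\Delta\longrightarrow\cH^0(\Delta^*\OO_\Delta)=\OO_{\PP^N}\]
is the identity. So $\OO_{\Delta_X}$ is a direct summand of $\OO_{\Delta_X}\otimes K\cong\Delta_{X*}p^*\Delta^*\OO_\Delta$. Hence it is built from $c_0$ copies of $(G\boxtimes G)\otimes K$. Now apply the exact functor which sends a kernel to the corresponding transform of $E$.
\end{proof}

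When $N=0$ this is the argument of \cite{DHKK}, and it gives
\begin{equation}\label{e:absolute}
\delta(G,E)\leq c_0\hom^*(G,E).
\end{equation}

Next we build a complex on $\PP^N$ from few line bundles. We make no attempt to control their degrees.

\begin{lemma}\label{l:resolve}
Suppose that $W\in D(\PP^N)$ has its cohomology sheaves in degrees $[a,b]$, and that the cohomology of $W\otimes\OO_t$ has total dimension at most $m$ for every $t$. Then $W$ is built from at most $(b-a+N+1)^2(m+N)$ line bundles.
\end{lemma}
\begin{proof}
A globally generated sheaf on $\PP^N$ whose fibres have dimension at most $e$ is generated by $e+N$ general sections. This is because failure to generate at a given point has codimension at least $N+1$.

Put $V_b=W$ and $r_{b+1}=0$. For $i=b,b-1,\dots,a-N$ we construct triangles
\[\OO(-j_i)^{\oplus r_i}[-i]\longrightarrow V_i\longrightarrow V_{i-1},\qquad r_i=r_{i+1}+m+N,\]
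such that $V_i$ has cohomology only in degrees $\leq i$. Suppose that we have reached $V_i$. It is the cone of a map $P_{i+1}\to W$, where $P_{i+1}$ is an iterated extension of the terms already chosen. The fibre of $\cH^i(V_i)$ at $t$ is $H^i(V_i\otimes\OO_t)$. The sequence
\[H^i(W\otimes\OO_t)\longrightarrow H^i(V_i\otimes\OO_t)\longrightarrow H^{i+1}(P_{i+1}\otimes\OO_t)\]
bounds its dimension by $m+r_{i+1}$. So, for $j_i\gg0$, the sheaf $\cH^i(V_i)(j_i)$ is generated by $r_i$ sections. By Serre vanishing these lift to $\Hom(\OO(-j_i)[-i],V_i)$, and this gives the next triangle.

The last cone $V_{a-N-1}$ is a sheaf placed in degree $a-N-1$. Since $\Ext^{>N}$ vanishes between sheaves on $\PP^N$, the map $W\to V_{a-N-1}$ is zero. So $W$ is a summand of $P_{a-N}$. There are $b-a+N+1$ numbers $r_i$, and each is at most $(b-a+N+1)(m+N)$.
\end{proof}

\begin{thm}\label{t:fibre}
Let $\Phi$ be an autoequivalence of $D(X)$ such that $\Phi(E\otimes L)\cong\Phi(E)\otimes L$ for all $E$. Put
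\[b_n(t)=\hom^*(G,\Phi^nG_t)\qquad\text{and}\qquad b_n=\max_{t\in p(X)}b_n(t).\]
\begin{enumerate}
\item $h(\Phi)=\lim\frac1n\log b_n$.
\item If $\Phi(D_t)\subset D_t$ for all $t$ then $h(\Phi)=\max_{t\in p(X)}h(\Phi|_{D_t})$.
\end{enumerate}
\end{thm}
\begin{proof}
The Koszul complex shows that $\delta(G,G_t)$ is bounded independently of $t$. So $b_n\leq c\hom^*(G,\Phi^nG)$, and $\limsup\frac1n\log b_n\leq h(\Phi)$.

For the other direction, consider the autoequivalence $\Psi(E)=\Phi^{-1}(E^\vee)^\vee$. It also commutes with twisting by $L$. Since $\Psi^kG=(\Phi^{-k}G)^\vee$, we have $\hom^*(G,\Psi^kG)=\hom^*(G,\Phi^kG)$. Let
\[W_k=p_*(G\otimes\Psi^kG).\]
By the projection formula,
\[\mathrm R\Gamma(W_k\otimes\OO_t)\cong\RHom(\Phi^{-k}G,G_t)\cong\RHom(G,\Phi^kG_t).\]
So $b_k(t)$ is the total dimension of the fibre of $W_k$ at $t$. In particular, it is upper semicontinuous.

A Fourier-Mukai functor has bounded cohomological amplitude, so the cohomology sheaves of $W_k$ lie in an interval of length at most $ck$. By Lemmas~\ref{l:rebuild} and \ref{l:resolve}, $\Psi^kG$ is built from at most $R_k=ck^2b_k$ objects of the form $G\otimes L^j$, where $c$ does not depend on $k$. Let $J_k$ be the largest $|j|$ which occurs.

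Now fix $k$. As $\Psi^k(G\otimes L^j)\cong\Psi^kG\otimes L^j$, induction on $n$ shows that $\Psi^{kn}G$ is built from at most $R_k^n$ objects $G\otimes L^j$ with $|j|\leq nJ_k$. Applying Lemma~\ref{l:resolve} to $p_*(G\otimes G)$ we see that $\hom^*(G,G\otimes L^j)\leq c(1+|j|)^N$. Hence
\[\hom^*(G,\Phi^{kn}G)\leq c\,R_k^n\,(1+nJ_k)^N.\]
Letting $n\to\infty$ gives $kh(\Phi)\leq\log R_k$, in which $J_k$ no longer appears. Letting $k\to\infty$ gives $h(\Phi)\leq\liminf\frac1k\log b_k$. This proves (1).

For (2), let $E\in D_t$. The cohomology sheaves of $p_*(G\otimes E)$ are supported at $t$ and have total length $\hom^*(G,E)$. So Lemma~\ref{l:rebuild} gives $\delta(G_t,E)\leq c_0\hom^*(G,E)$. Thus $G_t$ generates $D_t$, and \eqref{e:delta} gives
\[b_n(t)/b_0(t)\leq\delta(G_t,\Phi^nG_t)\leq c_0b_n(t),\qquad b_{m+n}(t)\leq c_0b_m(t)b_n(t).\]
The first of these shows that $h(\Phi|_{D_t})=\lim\frac1n\log b_n(t)\leq h(\Phi)$. By the second, the sequences $c_0b_n(t)$ and $c_0b_n$ are submultiplicative.

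Consider the jumping loci
\[Z_n=\{t\in p(X)\mid c_0b_n(t)\geq e^{nh(\Phi)}\}.\]
They are Zariski closed, and they are non-empty by (1) and Fekete's lemma. Submultiplicativity gives $Z_{mn}\subset Z_n$. So the descending chain $Z_{n!}$ stabilizes and some $t$ lies in every $Z_n$. For this $t$ we have $h(\Phi|_{D_t})\geq h(\Phi)$.
\end{proof}

The hypothesis of the theorem holds for every $\Phi$ when $L$ is a positive or negative power of $\omega_X$. We shall also need the following.

\begin{lemma}\label{l:support}
If $E\otimes L\cong E$ then $p(\supp E)$ is finite.
\end{lemma}
\begin{proof}
We may assume that $E$ is a sheaf. For $k\gg0$, the sheaf $p_*(E\otimes H^k)$ has support $p(\supp E)$. It is isomorphic to its twist by $\OO(1)$, so its Hilbert polynomial is constant.
\end{proof}

\section{$N_S=2$}

From now until the end of section seven, $S$ is a smooth projective surface. A \emph{$(-2)$-curve} is a smooth rational curve of self-intersection $-2$. An elliptic fibration is \emph{minimal} if its fibres contain no $(-1)$-curve.

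Uehara defines $N_S$ to be the largest dimension of a component, dominating $S$, of the support of the kernel of an autoequivalence. We only use his description of it \cite[Thm 1.1]{Ue}:
\begin{alignat*}2
N_S&=4\quad&&\text{if $K_S\equiv0$,}\\
N_S&=3&&\text{if $K_S\not\equiv0$ and $S$ has a minimal elliptic fibration,}\\
N_S&=2&&\text{otherwise.}
\end{alignat*}
An autoequivalence is \emph{standard} if it has the form $E\mapsto f^*E\otimes M[s]$ for an automorphism $f$ and a line bundle $M$. The following is the case of \cite[Thm 1.3]{Ue} in which there are no $(-2)$-curves.

\begin{thm}[Uehara]\label{t:uehara}
If $N_S=2$ and $S$ contains no $(-2)$-curve then every autoequivalence of $D(S)$ is standard.
\end{thm}

The next result goes back to \cite{KT}. We give a proof which allows $f$ to have positive entropy and $M$ to be arbitrary.

\begin{prop}\label{p:standard}
If $\Phi$ is a standard autoequivalence of $D(X)$ then $h(\Phi)=\log\rho_N(\Phi)$.
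\end{prop}
\begin{proof}
We may ignore the shift. In the rational N\'eron-Severi group write $c_1(M)=u+(f^*-1)w$, where $u$ lies in the generalized $1$-eigenspace of $f^*$. Let $j$ be so large that $jH+w$ is ample. The line bundle $M_n=\Phi^n(H^j)$ has class
\[(f^*)^n(jH+w)-w+\sum_{i=0}^{n-1}(f^*)^iu.\]
The first term is ample and the others grow at most polynomially. So $M_n\otimes H^m$ is ample for some $m=m(n)\geq1$ which is bounded by a polynomial in $n$.

Let $B=\bigoplus_{k=0}^d\omega_X^{-1}\otimes H^{-k}$, which is a generator. By \eqref{e:absolute},
\[\delta(B\otimes H^{-m},G)=\delta(B,G\otimes H^m)\leq cm^d.\]
Kodaira vanishing now gives
\[\hom^*(G,M_n)\leq cm^d\,\chi(B\otimes H^{-m},M_n)\leq cm^{2d}\,\|\Phi^n[H^j]\|.\]
Sum over $d+1$ consecutive values of $j$ and use \eqref{e:hom}. We obtain $h(\Phi)\leq\log\rho_N(\Phi)$, and Proposition~\ref{p:lower} gives the reverse inequality.
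\end{proof}

\section{$N_S=3$}

Let $\pi:S\to C$ be a minimal elliptic fibration with $K_S\not\equiv0$. The components of a reducible fibre are $(-2)$-curves. We assume in this section that \emph{every fibre is irreducible}. Singular and multiple fibres are allowed, and $\pi$ need not have a section.

By the canonical bundle formula, some non-zero power $L$ of $\omega_S$ is the pullback of a very ample line bundle on $C$. So the results of section three apply to
\[p:S\longrightarrow C\hookrightarrow\PP^N\]
and to every autoequivalence.

Each reduced fibre $F$ is an integral curve with $F^2=K_S\cdot F=0$, and so $\chi(\OO_F)=0$. Call a sheaf \emph{vertical} if it is supported on finitely many fibres. The classes of vertical sheaves span a plane $\Lambda\subset\cN(S)_\Q$ with basis $[\OO_F]$ and $[\OO_x]$. Riemann-Roch gives $\chi(A,A)=-c_1(A)^2=0$ for vertical $A$. By Serre duality this says that
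\begin{equation}\label{e:ext}
\ext^1(A,A)=\hom(A,A)+\hom(A,A\otimes\omega_S).
\end{equation}

Define the slope of a non-zero vertical sheaf by
\[\mu(A)=\frac{\chi(A)}{c_1(A)\cdot H},\]
with $\mu(A)=+\infty$ when $A$ has finite length. This gives the usual semistability and Harder-Narasimhan filtrations. We have $\mu(A\otimes H)=\mu(A)+1$ and $\mu(A\otimes\omega_S)=\mu(A)$, so both twists preserve semistability.

\begin{lemma}\label{l:vertical}
A semistable vertical sheaf is tame.
\end{lemma}
\begin{proof}
Such a sheaf $A$ is an $\OO_D$-module for some sum of fibres $D$. Both $\OO_D$ and $\omega_D=\OO_D(K_S+D)$ are iterated extensions of degree $0$ line bundles on reduced fibres. So they are semistable of slope $0$. Hence $H^0(A)=\Hom(\OO_D,A)$ vanishes if $\mu(A)<0$, and $H^1(A)=\Hom(A,\omega_D)^*$ vanishes if $\mu(A)>0$. Apply this to $A\otimes H^k$, whose slope is zero for at most one $k$.
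\end{proof}

The next proof uses an inequality of Mukai \cite{Muk2}, in the form given for complexes in \cite{HMS}. Those papers concern trivial canonical bundles. Here $\omega_S$ is non-trivial on the multiple fibres and we have to keep track of it.

\begin{prop}\label{p:semistable}
Let $E$ be a line bundle on a reduced fibre $F$ and let $\Theta$ be any autoequivalence of $D(S)$. Then $\Theta(E)$ is a shift of a semistable vertical sheaf.
\end{prop}
\begin{proof}
Put $E'=\Theta(E)$. Since $E\otimes L\cong E$ we have $E'\otimes L\cong E'$. So the cohomology sheaves of $E'$ are vertical by Lemma~\ref{l:support}. Let $A_1,\dots,A_s$ be the Harder-Narasimhan factors of all these sheaves, ordered first by increasing cohomological degree and then by decreasing slope. We must show that $s=1$.

There is a triangle $A\to E'\to B$ in which $A$ is a shift of $A_1$ and $B$ has the remaining factors. The ordering gives
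\[\Hom(A,B)=0\qquad\text{and}\qquad\Ext^2(B,A)=\Hom(A,B\otimes\omega_S)^*=0.\]
The complex $\RHom(E',E')$ has a filtration with successive quotients
\[\RHom(B,A),\qquad\RHom(A,A)\oplus\RHom(B,B),\qquad\RHom(A,B).\]
In its spectral sequence, the only differentials meeting $\Ext^1(A,A)\oplus\Ext^1(B,B)$ come from $\Hom(A,B)$ or go to $\Ext^2(B,A)$. So this term survives. Repeating the argument with $B$ we find that
\begin{equation}\label{e:mukai}
\sum_{i=1}^s\ext^1(A_i,A_i)\leq\ext^1(E',E')=\ext^1(E,E)=1+h^0(F,\omega_S|_F).
\end{equation}
The line bundle $\omega_S|_F$ has degree $0$, and there are two cases.

\smallskip\noindent
\textbf{(1) $\omega_S|_F$ is not trivial.}\ \ The right hand side of \eqref{e:mukai} is $1$. Each term on the left is at least $1$ by \eqref{e:ext}. So $s=1$.

\smallskip\noindent
\textbf{(2) $\omega_S|_F$ is trivial.}\ \ The right hand side is $2$. But now $E\otimes\omega_S\cong E$, and hence $E'\otimes\omega_S\cong E'$. By uniqueness of the Harder-Narasimhan filtration, $A_i\otimes\omega_S\cong A_i$ for all $i$. So each term on the left is at least $2$ by \eqref{e:ext}, and again $s=1$.
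\end{proof}

As $\Lambda$ is spanned by the classes of line bundles on a smooth fibre, it follows that every autoequivalence preserves $\Lambda$.

\begin{thm}\label{t:elliptic}
Let $S$ be a minimal elliptic surface with irreducible fibres and $K_S\not\equiv0$. Then every autoequivalence $\Phi$ of $D(S)$ satisfies
\[h(\Phi)=\log\rho(\Phi|_\Lambda)=\log\rho_N(\Phi)=\log\rho_H(\Phi),\]
where $\rho(\Phi|_\Lambda)$ is the spectral radius of the $2\times2$ matrix by which $\Phi$ acts on $\Lambda$.
\end{thm}
\begin{proof}
Let $t\in C$ and write $\pi^*t=mF$ with $F$ reduced. The derived restriction of $\OO_t$ from $\PP^N$ to $C$ has cohomology of total length $2^{N-1}$. Since $\pi$ is flat, $p^*\OO_t$ is built from $2^{N-1}$ copies of $\OO_{mF}$. So $G_t$ is built from the sheaves
\[E=H^j\otimes\OO_F(-iF),\qquad|j|\leq2,\quad0\leq i<m,\]
each used $2^{N-1}$ times. There are only finitely many multiple fibres. So the number of these sheaves is bounded independently of $t$, and their classes lie in a fixed finite subset of $\Lambda$.

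By Proposition~\ref{p:semistable} and Lemma~\ref{l:vertical}, each $\Phi^nE$ is tame. Then Lemma~\ref{l:tame} gives
\[b_n(t)\leq c\,\|(\Phi|_\Lambda)^n\|\]
with $c$ independent of $n$ and $t$. Theorem~\ref{t:fibre}(1) and Proposition~\ref{p:lower}(2) now give
\[h(\Phi)\leq\log\rho(\Phi|_\Lambda)\leq\log\rho_N(\Phi)\leq\log\rho_H(\Phi)\leq h(\Phi).\qedhere\]
\end{proof}

\section{$N_S=4$}

Here $S$ is abelian, bielliptic, K3 or Enriques. These cases are known, and we recall them in the form we need. Let $q:\tilde S\to S$ be the canonical cover. We may choose $H$ so that $q^*H$ is very ample. By \cite{BM}, each autoequivalence $\Phi$ of $D(S)$ has a lift $\tilde\Phi$ with $q^*\Phi\cong\tilde\Phi q^*$. Conversely, each autoequivalence of $D(\tilde S)$ which commutes with the covering group is such a lift.

\begin{prop}[\cite{Yo}, \cite{Yd1}]\label{p:flat}
If $S$ is abelian or bielliptic then $h(\Phi)=\log\rho_N(\Phi)$ for all $\Phi$.
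\end{prop}
\begin{proof}
The cohomology of $\Phi^n(H^j)\otimes H^k$ is a summand of that of $\tilde\Phi^n(q^*H^j)\otimes q^*H^k$. So $\Phi^n(H^j)$ is tame by Lemma~\ref{l:abelian}. Now use Lemma~\ref{l:tame} and Proposition~\ref{p:lower}.
\end{proof}

\begin{prop}[\cite{Ou}, \cite{Yd1}]\label{p:K3}
If $S$ is a K3 or Enriques surface then some $\Phi$ has $h(\Phi)>\log\rho_H(\Phi)$.
\end{prop}
\begin{proof}
On the K3 surface $\tilde S$ let $\tilde\Phi=T_\OO\circ(-\otimes q^*H^{-1})$, where $T_\OO$ is the spherical twist. Write $(q^*H)^2=2e$. Ouchi proves that $h(\tilde\Phi)\geq\log(e+2)$. The eigenvalues of $\tilde\Phi^H$ are $\pm1$ and the roots of $x^2+(e-2)x+1$, so $\rho_H(\tilde\Phi)<e+2$.

If $S$ is Enriques then $\tilde\Phi$ is the lift of some $\Phi$. We have
\[\hom^*(q^*G,\tilde\Phi^nq^*G)=\hom^*\bigl(G,\Phi^n(G\oplus G\otimes\omega_S)\bigr),\]
and so $h(\Phi)=h(\tilde\Phi)$. As $H^*(S,\Q)$ is spanned by Mukai vectors, $q^*$ embeds it equivariantly in $H^*(\tilde S,\Q)$. Hence $\rho_H(\Phi)\leq\rho_H(\tilde\Phi)$.
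\end{proof}

\section{General $S$}

The remaining ingredient is the following.

\begin{thm}[{Mattei \cite[Thm 1.2]{Mat}}]\label{t:mattei}
If $R\subset S$ is a $(-2)$-curve then $\Phi=T_{\OO_R}\circ(-\otimes\OO_S(R))$ satisfies $h(\Phi)>0=\log\rho_H(\Phi)$.
\end{thm}

\begin{thm}\label{t:main}
For a smooth complex projective surface $S$ the following are equivalent.
\begin{enumerate}
\item $h(\Phi)=\log\rho_N(\Phi)$ for every autoequivalence $\Phi$ of $D(S)$.
\item $h(\Phi)=\log\rho_H(\Phi)$ for every autoequivalence $\Phi$ of $D(S)$.
\item $S$ is neither a K3 surface nor an Enriques surface, and it contains no $(-2)$-curve.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{p:lower}, (1) implies (2). By Proposition~\ref{p:K3} and Theorem~\ref{t:mattei}, (2) implies (3). Assume (3). If $N_S=2$ then (1) follows from Theorem~\ref{t:uehara} and Proposition~\ref{p:standard}. If $N_S=3$ then the fibres of the minimal elliptic fibration are irreducible, and Theorem~\ref{t:elliptic} applies. If $N_S=4$ then $S$ is abelian or bielliptic, and Proposition~\ref{p:flat} applies.
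\end{proof}

We also obtain a categorical counterpart of Cantat's theorem \cite{Can} on surfaces with automorphisms of positive entropy.

\begin{thm}\label{t:positive}
The category $D(S)$ has an autoequivalence of positive entropy if and only if at least one of the following holds.
\begin{enumerate}
\item $S$ has an automorphism of positive topological entropy.
\item $S$ contains a $(-2)$-curve.
\item $S$ has a minimal elliptic fibration.
\item $K_S\equiv0$.
\end{enumerate}
\end{thm}
\begin{proof}
A standard autoequivalence $f^*(-)\otimes M$ preserves the filtration of $H^*(S,\Q)$ by degree and acts by $f^*$ on the graded pieces. So its entropy is the topological entropy of $f$, by Propositions~\ref{p:standard} and \ref{p:lower} and the Gromov-Yomdin theorem. This shows that (1) is sufficient. With Theorem~\ref{t:uehara}, it also shows that one of the four conditions is necessary.

Condition (2) is sufficient by Theorem~\ref{t:mattei}. Suppose that (3) holds, and let $\Lambda$ be spanned by the classes of a smooth fibre and a point. Let $J$ be the relative moduli space of stable sheaves of rank $1$ and degree $1$ on the fibres. By \cite{Br}, the universal sheaf gives an equivalence $\Theta:D(J)\to D(S)$, which carries the corresponding plane for $J$ onto $\Lambda$. Let $H_J$ be ample on $J$. Then
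\[U=-\otimes H\qquad\text{and}\qquad V=\Theta\circ(-\otimes H_J)\circ\Theta^{-1}\]
act on $\Lambda$ as non-trivial unipotent maps. They fix $[\OO_x]$ and $[\Theta\OO_y]$ respectively, and these classes are independent. In this basis they have the form
\[\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\\beta&1\end{pmatrix},\qquad\alpha\beta\neq0.\]
One of $UV$ and $U^{-1}V$ has trace $2+|\alpha\beta|$ on $\Lambda$. It has positive entropy by Proposition~\ref{p:lower}.

Finally, suppose that (4) holds. Bielliptic surfaces satisfy (3), and were first treated in \cite{Yd1}. K3 and Enriques surfaces are covered by Proposition~\ref{p:K3}. Autoequivalences of positive entropy on every abelian surface are given in \cite[\S3]{Yo}.
\end{proof}

\section{Applications in Higher Dimensions}

Let $\pi:X\to T$ be a smooth morphism of smooth projective varieties whose fibres $i_t:X_t\hookrightarrow X$ are abelian varieties. We do not require a section. Then $\omega_X=\pi^*M$, where $M=\omega_T\otimes\lambda$ and $\lambda=\mathrm R^0\pi_*\omega_{X/T}$ is the Hodge line bundle. As $\lambda$ is nef by Griffiths' positivity theorem, $M$ is ample whenever $\omega_T$ is.

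We need to restrict autoequivalences to all of the fibres. Results of this kind are proved by Toda \cite{To} and by Lieblich and Olsson \cite{LO}. The following lemma is enough for our purposes.

\begin{lemma}\label{l:push}
Let $Y\to T$ be a smooth morphism of smooth projective varieties and let $E\in D(Y)$ be supported on the fibre $Y_t$. If $\Ext^{<0}(E,E)=0$ and $\Hom(E,E)=\C$ then $E$ is the direct image of an object of $D(Y_t)$.
\end{lemma}
\begin{proof}
Replace $T$ by an affine neighbourhood $\operatorname{Spec}R$ of $t$. Represent $E$ by a bounded below complex $I$ of injective $\OO_Y$-modules. The differential graded $R$-algebra $\mathcal A=\tau_{\leq0}\Hom^\bullet(I,I)$ acts on $I$. By hypothesis, $\mathcal A\to H^0(\mathcal A)=\C$ is a quasi-isomorphism. The kernel of $R\to\C$ annihilates the cohomology sheaves of $E$, so it is the ideal of $t$.

Since $Y$ is flat over $R$, the map $\OO_Y\otimes_R\mathcal A\to\OO_{Y_t}$ is a quasi-isomorphism of sheaves of differential graded algebras. So $I$ is isomorphic in the derived category to $\OO_{Y_t}\otimes^{\mathbf L}_{\OO_Y\otimes_R\mathcal A}I$. This is a complex of $\OO_{Y_t}$-modules with bounded coherent cohomology.
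\end{proof}

\begin{prop}\label{p:restrict}
Suppose that $M$ is ample. Then every autoequivalence of $D(X)$ has a positive power $\Phi$ with the following property. The kernel $\cP$ of $\Phi$ is supported on $X\times_TX$, and for each $t$ we have $\cP|_{X_t\times X}\cong(1\times i_t)_*\cQ_t$, where $\cQ_t$ is the kernel of an autoequivalence $\Phi_t$ of $D(X_t)$. In particular, $\Phi\, i_{t*}\cong i_{t*}\Phi_t$.
\end{prop}
\begin{proof}
Start with any $\Phi$, with kernel $\cP$. The object $\cP_t=\cP|_{X_t\times X}$ is the image, under the equivalence $1\boxtimes\Phi$, of the structure sheaf of the graph of $i_t$. So it has no negative self-extensions and $\Hom(\cP_t,\cP_t)=\C$. In particular, its support is connected.

We have $\cP\otimes\mathrm{pr}_1^*\omega_X\cong\cP\otimes\mathrm{pr}_2^*\omega_X$, and so $\cP_t\otimes\mathrm{pr}_2^*\omega_X\cong\cP_t$. By Lemma~\ref{l:support}, $\cP_t$ is supported on $X_t\times X_{g(t)}$ for a single point $g(t)\in T$. By Lemma~\ref{l:push}, it is the direct image of some $\cQ_t\in D(X_t\times X_{g(t)})$.

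Apply the same argument to $\Phi^{-1}$ at $g(t)$ to obtain a kernel $\cQ'$. The direct image of the convolution $\cQ'\circ\cQ_t$ in $X_t\times X$ is the structure sheaf of the graph of $i_t$. So $\cQ'$ lives on $X_{g(t)}\times X_t$, and the convolution is the structure sheaf of the diagonal. By symmetry, $g$ is a bijection and $\cQ_t$ defines an equivalence.

It remains to show that $g$ has finite order. Its graph is the image of $\supp\cP$ in $T\times T$, which is closed. So $g$ is an automorphism by Zariski's main theorem. Let $W$ be the normalization of a component of $\supp\cP$ which dominates $T$. The two pullbacks of some power of $\omega_X$ to $W$ are isomorphic \cite[Lemma 6.9]{Huy}. Restricting to a subvariety of $W$ which is generically finite and surjective over $T$, and pushing divisors forward, we see that $g^*M^r\cong M^r$ for some $r>0$. So $g$ lies in a linear algebraic group acting faithfully on $T$.

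If this group were infinite then $T$ would be uniruled. There would then be a map $f:\PP^1\to T$ with $\deg f^*\omega_T<0$. But the period map on $\PP^1$ is constant, so $f^*\lambda$ is trivial. This contradicts the ampleness of $M$.
\end{proof}

\begin{thm}\label{t:abfib}
Let $\pi:X\to T$ be a smooth family of abelian varieties as above. Suppose that $\omega_T$ is ample or, more generally, that $M$ is ample. Then every autoequivalence $\Phi$ of $D(X)$ satisfies
\[h(\Phi)=\log\rho_N(\Phi)=\log\rho_H(\Phi).\]
\end{thm}
\begin{proof}
We may replace $\Phi$ by the power given in Proposition~\ref{p:restrict}. Embed $T$ in $\PP^N$ by a power of $M$. Then $G_t$ is built from a bounded number of the sheaves $i_{t*}i_t^*H^j$ with $|j|\leq d$, whose numerical classes do not depend on $t$. The objects
\[\Phi^n(i_{t*}i_t^*H^j)\cong i_{t*}\Phi_t^n(i_t^*H^j)\]
are tame by Lemma~\ref{l:abelian}. So Lemma~\ref{l:tame}, Theorem~\ref{t:fibre}(1) and Proposition~\ref{p:lower}(1) give $h(\Phi)=\log\rho_N(\Phi)$.

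It remains to show that $\log\rho_H(\Phi)\leq h(\Phi)$. Fix $t$. We have
\[\hom^*(i_t^*G,\Phi_t^ni_t^*G)=\hom^*(G,\Phi^ni_{t*}i_t^*G)\leq c\hom^*(G,\Phi^nG).\]
So $\log\rho_H(\Phi_t)\leq h(\Phi_t)\leq h(\Phi)$ by Proposition~\ref{p:lower}(2). It is therefore enough to prove that each eigenvalue of $\Phi^H$ is an eigenvalue of $\Phi_t^H$.

The variety $Z=X\times_TX$ is smooth. By d\'evissage, the class of $\cP$ in $K$-theory with supports in $Z$ is the direct image of some $\kappa\in K_0(Z)$. As $X_t\times X$ meets $Z$ transversely, $\kappa$ restricts to $[\cQ_t]$ on $X_t\times X_t$. By Grothendieck-Riemann-Roch, the Mukai vector of $\cP$ is the direct image of a class $\gamma\in H^*(Z,\Q)$, which is $\ch(\kappa)$ times a product of powers of Todd classes. The tangent bundles of $Z$ and $X\times X$ restrict on $X_t\times X_t$ to extensions of trivial bundles. So $\gamma$ restricts there to $\ch(\cQ_t)$.

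Now $\Phi^H(a)=\mathrm{pr}_{2*}(\gamma\cup\mathrm{pr}_1^*a)$, where the projections are those of $Z$. Each homogeneous component of $\gamma$ defines, by the same formula, a morphism from $\mathrm R\pi_*\Q$ to a shift of itself. So $\Phi^H$ preserves the Leray filtration by base degree. Its action on the $i$th graded piece, which is a subquotient of $H^i(T,\bigoplus_j\mathrm R^j\pi_*\Q)$, is induced by an endomorphism of the local system $\bigoplus_j\mathrm R^j\pi_*\Q$ with stalk $\Phi_t^H$. Hence the characteristic polynomial of $\Phi_t^H$ annihilates each graded piece, as required.
\end{proof}

\begin{remark}
The theorem applies, for example, to the relative Jacobian of a Kodaira fibration and to the universal abelian variety over a compact Shimura variety of PEL type with neat level. If the Albanese morphism of $X$ is finite then every fibre is isogenous to one of the countably many abelian subvarieties of the Albanese variety, and so $\pi$ is isotrivial. Thus none of the non-isotrivial families has finite Albanese morphism.
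\end{remark}

\section*{Appendix}

The table collects the conclusions of sections four to seven. In all rows but the first, $S$ has no $(-2)$-curve. The second column says whether $h=\log\rho_H$ for every autoequivalence.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|l|}
\hline
$S$&equality&some $h(\Phi)>0$&see\\
\hline
has a $(-2)$-curve&no&always&Theorem~\ref{t:mattei}\\
\hline
$N_S=2$&yes&(Note 1)&Proposition~\ref{p:standard}\\
$N_S=3$&yes&always (Note 2)&Theorem~\ref{t:elliptic}\\
abelian, bielliptic&yes&always&Proposition~\ref{p:flat}\\
K3, Enriques&no&always&Proposition~\ref{p:K3}\\
\hline
\end{tabular}
\end{center}

\begin{enumerate}
\item This happens exactly when $S$ has an automorphism of positive topological entropy.
\item The entropy is computed by the action on the plane spanned by a fibre and a point.
\end{enumerate}

\end{document}
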